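# A convergent continued fraction for quantum master equations in phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a matrix continued fraction for the stationary state and linear response of the Caldeira–Leggett equation in a tilted periodic potential. The recurrence has three terms whatever the number of harmonics, and all its denominators are positive definite. We prove that it converges whenever the problem has a solution, with no smallness condition on the potential, force or damping. For analytic potentials, $N$ momentum functions give an error $O(e^{-cN^{3/5}})$, uniformly down to the classical limit. We also prove that the Hermite expansion behind the quantum Brinkman hierarchy cannot reach this rate. In every non-constant potential with finitely many harmonics, its error is at least $e^{-C\sqrt N\log N}$, and the series diverges whenever a Boltzmann factor in the momentum is extracted.

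## Introduction

Matrix continued fractions are a standard tool for classical Brownian motion [1]. They rest on the Hermite expansion in the momentum, which turns the Klein–Kramers equation into a three-term recurrence.

García-Palacios [2], and then García-Palacios and Zueco [3], carried this expansion over to the Wigner function of an open quantum system. The quantum terms couple Hermite indices at all distances. These authors therefore iterate in the position index, which for a periodic potential requires finitely many harmonics. Continued fractions have also been applied to semiclassical master equations [4]. To our knowledge, convergence of the quantum scheme has not been established.

Rigorous results exist for neighbouring problems. Roussel and Stoltz [5] analysed Galerkin methods for classical equilibrium Langevin dynamics. Filbet and Golse [6] proved $\hbar$-uniform Hermite error bounds of any algebraic order, for closed systems over finite times. Truncations of time-dependent Lindblad equations are treated in [7]. Arnold et al. [8] constructed stationary Wigner functions for small perturbations of a harmonic well. They used polynomial weights, having noticed that the quantum potential operator is unbounded in the Gaussian-weighted space. That observation leaves open whether the solution itself belongs to this space.

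In this article we first derive a hierarchy that is tridiagonal for any periodic potential, and we prove that its continued fraction converges. We then turn to the potentials of [2,3] and determine the order of the momentum tails of the stationary state. This shows that the new method is asymptotically more accurate than any choice of coefficients in their basis.

## The master equation and the coherence variable

In the thermal units of [3], the Wigner function obeys $\partial_tW=(\mathcal L_0+\Theta)W$, where

$$
\mathcal L_0=-p\,\partial_x-F\partial_p+\gamma\,\partial_p(p+\partial_p)+\kappa\,\partial_x^2,
\qquad
\Theta=\sum_{s\ge0}\frac{(-1)^s\lambda^{2s}}{(2s+1)!}V^{(2s+1)}\partial_p^{2s+1}.
$$

Here $\gamma>0$ is the damping, $F$ a constant force and $\lambda\propto\hbar$ the thermal de Broglie length. The Caldeira–Leggett equation has $\kappa=0$, and $\kappa\ge\gamma\lambda^2/4$ gives Lindblad form. We allow any $\kappa\ge0$ and $0\le\lambda\le\Lambda$, with $\Lambda$ arbitrary. Mixed diffusion is treated in the Discussion.

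Both $W$ and the real potential $V=\sum_qV_qe^{iqx}$ have period $2\pi$ in $x$. We assume

$$\sum_q q^4e^{\sigma|q|}|V_q|<\infty \tag{1}$$

for some $\sigma\ge0$. Every $C^5$ potential qualifies with $\sigma=0$, and every analytic one with some $\sigma>0$. The Moyal series is understood in its summed form,

$$\Theta W=\frac{i}{2\lambda}\sum_qV_qe^{iqx}\,[W(x,p+\lambda q)-W(x,p-\lambda q)]. \tag{2}$$

At $\lambda=0$ all such expressions stand for their limits.

We shall also represent $W$ by

$$f_k(y)=\iint e^{-ikx-ipy}\,W\,dx\,dp,\qquad k\in\mathbb Z .$$

These are the Fourier coefficients of the density matrix $\rho(x-\lambda y,x+\lambda y)$, so we call $y$ the coherence variable. It is familiar from exact solutions for quadratic potentials [9], and it underlies the $\hbar$-uniform estimates of [6]. The trace is $\operatorname{tr}W=f_0(0)$. For $\operatorname{Re}z\ge0$, the operator $A=z-\mathcal L_0-\Theta$ becomes

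$$(Af)_k=\big[z+(\gamma y-k)\partial_y+\gamma y^2+\kappa k^2+iFy\big]f_k+\sum_qV_q\frac{\sin\lambda qy}{\lambda}f_{k-q}. \tag{3}$$

We identify $W$ with $f$, write $\|\cdot\|$ for the phase-space $L^2$ norm, and put $\langle p\rangle=(1+p^2)^{1/2}$. Our space $X$ has norm

$$\|W\|_X^2=\|\langle p\rangle W\|^2=\|f\|^2+\|\partial_yf\|^2 .$$

This controls the $L^1$ norm, hence the trace and the average of every bounded function of $x$ and $p$. The domain of $A$ is $D=\{W\in X:AW\in X\}$, with derivatives taken as distributions.

The problem to be solved is

$$AW=g,\qquad \operatorname{tr}W=m,\qquad\text{where } g\in X,\quad \operatorname{tr}g=zm. \tag{4}$$

The stationary state $W_{\rm st}$ corresponds to $(z,g,m)=(0,0,1)$. The linear response at frequency $\omega$ corresponds to $(i\omega,-\partial_pW_{\rm st},0)$.

## Derivation of a three-term quantum hierarchy

Equation (3) is local in $y$, so a local basis gives short-range coupling. We combine high-degree finite elements [10] with least squares, a principle already used for quantum steady states [11].

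Fix an integer $r\ge4$ and put $M=\lceil r^{2/3}\rceil$. Let $S_r$ consist of the $f$ such that:

- $f_k=0$ for $|k|>r$;
- each $f_k$ is $C^1$ on the real line and vanishes for $|y|\ge M$;
- each $f_k$ is a polynomial of degree at most $r$ on every cell $[n,n+1]$, $n\in\mathbb Z$.

There are $N=2M(r-1)-2\sim2r^{5/3}$ functions per Fourier mode, and $S_r\subset D$. Define $W_r\in S_r$ as the minimiser in

$$\varepsilon_r^2=\min_{f\in S_r}\Big(\|Af-g\|_X^2+|f_0(0)-m|^2\Big). \tag{5}$$

All Fourier components of the residual are kept, including those with $|k|>r$.

*The matrix of this problem is positive definite.* Otherwise $Af=0$ for some nonzero $f\in S_r$. Let $[n-1,n]$ be the last cell where $f\ne0$. There we can write $f_k=a_k(y-n)^j+O(|y-n|^{j+1})$, with $j\ge2$ and not all $a_k$ zero. The order $j-1$ of (3) gives $(\gamma n-k)a_k=0$, so only $k=\gamma n$ can have $a_k\neq0$. For that $k$, the order $j$ gives

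$$(z+\gamma j+\gamma n^2+\kappa k^2+iFn)\,a_k=0,$$

because the potential has no diagonal term. The bracket has positive real part, which is a contradiction.

As unknowns we take the node vectors $\mathbf c_n=(f_k(n),f_k'(n))_{|k|\le r}$, together with interior coefficients for each cell. On a cell, $f_k$ is the cubic fixed by the node data, plus $(y-n)^2(n+1-y)^2$ times a polynomial of degree at most $r-4$. The central vector $\mathbf c_0$ holds the Fourier components of the density and the current.

Since $Af$ is continuous in $y$, the norm in (5) is a sum over cells. Eliminating the interior coefficients cell by cell leaves the hierarchy

$$Q_n^-\mathbf c_{n-1}+Q_n\mathbf c_n+Q_n^+\mathbf c_{n+1}=\mathbf s_n,\qquad |n|<M,\quad \mathbf c_{\pm M}=0, \tag{6}$$

with $Q^-_{n+1}=(Q_n^+)^\dagger$.

For the stationary state, $\mathbf s_n=\delta_{n0}\mathbf e$, where $\mathbf e$ selects $f_0(0)$. Starting from $\Delta_{\pm M}=0$, the solution is given, for $1\le n<M$, by

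$$
\begin{aligned}
\Delta_{\pm n}&=\big(Q_{\pm n}-Q^\pm_{\pm n}\Delta_{\pm(n+1)}Q^\mp_{\pm(n+1)}\big)^{-1},\\
\mathbf c_0&=\big(Q_0-Q_0^+\Delta_1Q_1^--Q_0^-\Delta_{-1}Q_{-1}^+\big)^{-1}\mathbf e,\\
\mathbf c_{\pm n}&=-\Delta_{\pm n}Q^\mp_{\pm n}\mathbf c_{\pm(n-1)} .
\end{aligned} \tag{7}
$$

Other sources use the same denominators. Each denominator is a principal block of a Schur complement of a positive-definite matrix, so the continued fraction never breaks down.

## Weighted estimates

Let $\mathcal C$ be the set of $f$ with finitely many nonzero components, each smooth and compactly supported. Let $X'$ be the dual of $X$, with norm $\|\langle p\rangle^{-1}W\|$.

**Lemma 1.** *$\mathcal C$ is dense in $D$ for the graph norm. The same holds for the formal adjoint $A^\dagger$ on its maximal domain in $X'$.*

*Proof.* Take $\chi_R=\chi(k/R,y/R)$, where $\chi$ is smooth, compactly supported and equal to one near the origin. The commutator $[A,\chi_R]$ consists of the multiplier $(\gamma y-k)\partial_y\chi_R$ and of shifts in $k$ with multipliers

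$$V_q\,\lambda^{-1}\sin(\lambda qy)\,[\chi_R(k-q,y)-\chi_R(k,y)].$$

These multipliers and their first $y$-derivatives are bounded by $C$ and $Cq^2|V_q|$ respectively, uniformly in $R\ge1$. The commutators are therefore uniformly bounded on $X$ and $X'$. They tend to zero on $\mathcal C$, hence strongly. Thus $\chi_Rf\to f$ in graph norm.

Next mollify in $y$, that is, multiply by $J(hp)$, where $J$ is the transform of a mollifier. On functions with fixed compact support, all terms of (3) are bounded except the transport term. Its commutator with $J(hp)$ is $\pm\gamma hpJ'(hp)$, which tends strongly to zero as $h\to0$. The same steps apply to $A^\dagger$. ∎

In particular $\operatorname{tr}AW=z\operatorname{tr}W$ on $D$, since this holds on $\mathcal C$ by (3).

**Lemma 2.** *Put $\zeta=(1+k^2+|y|^3)^{1/2}$. Let $a,\tau,\nu\ge0$ satisfy $a\Lambda\le\sigma$, $\tau+\nu\le\sigma$ and $\nu\le\gamma/5$. For $W\in D$,*

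$$\|\langle p\rangle e^{a|p|}W\|+\|e^{a|p|}\partial_pW\|\le C\big(\|\langle p\rangle e^{a|p|}AW\|+\|W\|\big), \tag{8}$$

$$\big\|(\langle y\rangle+\langle k\rangle^{1/3})\,e^{\tau|k|+\nu\zeta}f\big\|\le C\big(\|e^{\tau|k|+\nu\zeta}Af\|+\|f\|\big). \tag{9}$$

*The constants do not depend on $\lambda\in[0,\Lambda]$, $\kappa$ or $z$.*

*Proof of (8).* Take $W\in\mathcal C$ and $u=e^{\psi(p)}W$. Integration by parts gives

$$
\begin{aligned}
\operatorname{Re}(u,e^\psi AW)={}&\gamma\|\partial_pu\|^2+\kappa\|\partial_xu\|^2-\operatorname{Re}(u,e^\psi\Theta e^{-\psi}u)\\
&+\iint\big[\operatorname{Re}z+(\gamma p-F)\psi'-\tfrac\gamma2-\gamma\psi'^2\big]|u|^2 .
\end{aligned} \tag{10}
$$

For $R\ge1$ choose

$$\psi=\log\langle p\rangle+\frac{a\langle p\rangle}{1+\langle p\rangle/R},\qquad\text{so that}\qquad \psi'=\frac{p\,\mu}{\langle p\rangle},\quad \mu=\frac1{\langle p\rangle}+\frac a{(1+\langle p\rangle/R)^2}.$$

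We have $\mu\le1+a$ and $\mu(p+\xi)\le(1+|\xi|)^2\mu(p)$. Consequently

$$\big|e^{\psi(p)-\psi(p+\xi)}-1\big|\le|\xi|(1+|\xi|)^3e^{a|\xi|}\sqrt{\mu(p)\mu(p+\xi)} .$$

Since $\Theta$ is anti-Hermitian, only $e^\psi\Theta e^{-\psi}-\Theta$ contributes to (10). Put $\xi=\pm\lambda q$. The factor $|\xi|$ cancels the $1/\lambda$ in (2), and (1) bounds this contribution by $C\iint\mu|u|^2$. Hence

$$\operatorname{Re}(u,e^\psi AW)\ge\gamma\|\partial_pu\|^2+\iint\big[(\gamma\langle p\rangle-C)\mu-\tfrac\gamma2\big]|u|^2 .$$

Because $\langle p\rangle\mu\ge1$, the bracket is at least $\gamma/4$ outside a fixed interval. Inside that interval, $\psi$ is bounded independently of $R$. Therefore

$$\|u\|+\|\partial_pu\|\le C\big(\|e^\psi AW\|+\|W\|\big).$$

For fixed $R$ the weight $e^\psi$ is equivalent to $\langle p\rangle$, so Lemma 1 extends this inequality to $D$. Letting $R\to\infty$ gives (8).

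*Proof of (9).* We use a bounded multiplier to obtain the usual kinetic gain of one third of a derivative (cf. [12]). Take $f\in\mathcal C$ and $u=e^\phi f$, with

$$\phi=\min(\tau|k|+\nu\zeta,\,R)+\tfrac\gamma5\,b,\qquad b=\arctan\big(ky\langle k\rangle^{-4/3}\big).$$

From $(1+t^2)^{-1}\ge1-t^2$ we get $k\,\partial_yb\ge\langle k\rangle^{2/3}-1-y^2$. Also

$$|y\,\partial_yb|\le\tfrac12,\qquad |k\,\partial_y\zeta|\le\tfrac32y^2,\qquad |y\,\partial_y\zeta|\le\tfrac32|y|^{3/2}.$$

In $\operatorname{Re}(u,e^\phi Af)$, the diagonal part of (3) contributes at least the multiplier $\gamma y^2-\gamma/2+(k-\gamma y)\partial_y\phi$. A shift of $k$ by $q$ changes $\phi$ by at most $\sigma|q|+\pi\gamma/5$. At fixed $y$, the conjugated potential term therefore has norm at most $C|y|$. Altogether,

$$\operatorname{Re}(u,e^\phi Af)\ge\Big(u,\big[\tfrac\gamma2y^2+\tfrac\gamma5\langle k\rangle^{2/3}-C\langle y\rangle^{3/2}\big]u\Big).$$

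Outside a fixed bounded set, the bracket exceeds $c(\langle y\rangle^2+\langle k\rangle^{2/3})$. On that set, $\phi$ is bounded independently of $R$. We conclude by Lemma 1 and $R\to\infty$, as before. ∎

## Convergence of the continued fraction

Let $\mathcal TW=(AW,\operatorname{tr}W)$. This maps $D$ into $Y=\{(g,m)\in X\oplus\mathbb C:\operatorname{tr}g=zm\}$. We call a parameter point $(\lambda,\kappa,z)$ *regular* if $\mathcal T$ is injective there.

**Lemma 3.**

1. *$\mathcal T:D\to Y$ is Fredholm of index zero. Thus (4) has exactly one solution at a regular point.*
2. *The regular set is relatively open, and $\mathcal T^{-1}:Y\to X$ is uniformly bounded on its compact subsets.*
3. *Every point with $\lambda=0$ is regular.*
4. *A given point with $\lambda>0$ is regular for the potential $vV$, except for at most a discrete set of real amplitudes $v$.*

*Proof.* (1) Use (8) and (9) with $a=\tau=\nu=0$. They control $\langle p\rangle W$, $\langle y\rangle f$ and $\langle k\rangle^{1/3}f$, so $D$ embeds compactly in $L^2$. By (8), the graph norm is at most $C(\|AW\|_X+\|W\|)$. Hence $A$ has closed range and finite-dimensional kernel.

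For large real $z$, (10) shows that $\langle p\rangle A\langle p\rangle^{-1}$ has strictly positive real part. The same is then true of its formal adjoint. By Lemma 1, $A$ and $A^\dagger$ are injective, so $A$ is invertible. The index is constant along continuous semi-Fredholm families [13], so it vanishes for all $\operatorname{Re}z\ge0$. Appending the trace lowers the index by one, and restricting the target to $Y$ restores it.

(2) If either claim failed, there would be parameter points converging to a regular point, and $W_j$ with $\|W_j\|_X=1$ and $\mathcal T_jW_j\to0$. By the uniformity of Lemma 2, a subsequence converges in $L^2$, and weakly in $X$, to some $W$. By (8), $W\ne0$. Testing against $\mathcal C$ gives $AW=0$, and weak convergence gives $\operatorname{tr}W=0$. This contradicts regularity.

(3) At $\lambda=0$, let $P_t$ be the Langevin semigroup on $L^1$. By Lemma 1 its generator extends $\mathcal L_0+\Theta$ on $D$. So $AW=0$ implies $P_tW=e^{zt}W$, and $\|P_tW\|_{L^1}\ge\|W\|_{L^1}$. The transition density is positive almost everywhere, by Girsanov's theorem relative to the free Gaussian process. Hence $W$ has constant phase, and $\operatorname{tr}W=0$ forces $W=0$.

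(4) Let $V=0$ and $AW=0$. By (8), each $f_k$ is analytic. If $f_k\not\equiv0$, let $j$ be its order of vanishing at $y=k/\gamma$. Then (3) gives

$$z+\gamma j+(\gamma^{-1}+\kappa)k^2+iFk/\gamma=0 .$$

This requires $j=k=0$, and so $\operatorname{tr}W\ne0$. Thus $v=0$ is regular. For $\lambda>0$ the operator $\Theta$ is bounded on $X$, and the analytic Fredholm theorem in $v$ gives the claim. ∎

**Theorem 1.** *Assume (1).*

*(i) If (4) has a solution, then $\varepsilon_r$ decreases to zero, and the $X$-distance from $W_r$ to the set of solutions is at most $C\varepsilon_r$. If it has none, then $\inf_r\varepsilon_r>0$.*

*(ii) Suppose that a solution exists, that $V$ is analytic, and that $\|e^{a|p|}g\|+\|e^{a\zeta}g\|<\infty$ for some $a>0$. Then*

$$\varepsilon_r\le Ce^{-cr}\le Ce^{-c'N^{3/5}}. \tag{11}$$

*(iii) For data with uniform bounds, these constants are uniform on compact sets of regular points. In particular, for fixed $\kappa$ and $z$ they are uniform on an interval $0\le\lambda\le\lambda_0$ with $\lambda_0>0$.*

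*Proof.* Equation (3) gives

$$\|\mathcal Tf\|\le C\sum_{j\le2}\|(1+k^2+y^2)\,\partial_y^jf\|. \tag{12}$$

(i) The spaces $S_r$ are nested. They approximate each element of $\mathcal C$ in $C^2$ on every cell, with fixed support. To see this, approximate by polynomials on each cell and correct the end values and slopes by a cubic. By (12) and Lemma 1, $\bigcup_rS_r$ is dense in $D$. Thus $\varepsilon_r$ decreases to the distance from $(g,m)$ to the range of $\mathcal T$. That range is closed, which also gives $\operatorname{dist}_X(u,\ker\mathcal T)\le C\|\mathcal Tu\|$. Apply this to $u=W_r-W$, with $W$ a solution.

(ii) By (8), the components $f_k$ of a solution are analytic and uniformly bounded in a strip about the real axis. In particular they are uniformly Lipschitz on that axis. The $L^2$ bound (9) therefore gives a pointwise bound there. The two-constants theorem, applied in half-discs centred on the axis, extends it to a narrower strip:

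$$|f_k(y)|\le C\exp\big[-c\big(|k|+|\operatorname{Re}y|^{3/2}\big)\big]. \tag{13}$$

For $|k|\le r$, replace $f_k$ on each cell in $[-M,M]$ by its Chebyshev series truncated at degree $r$. The strip contains a fixed Bernstein ellipse around each cell, so the error and its first two derivatives are $O(e^{-cr})$.

Add a cubic on each cell so that the end values and slopes equal those of $f_k$, or zero at $\pm M$. These corrections are also $O(e^{-cr})$, by (13) and $M^{3/2}\ge r$. The result is an element $\tilde f\in S_r$.

The omitted regions $|k|>r$ and $|y|>M$ contribute $O(e^{-cr})$ to (12), by (13) and Cauchy's estimates. All remaining factors are powers of $r$. Hence $\varepsilon_r\le\|\mathcal T(f-\tilde f)\|\le Ce^{-cr}$.

(iii) Lemma 3 bounds $\mathcal T^{-1}$, and hence $\|W\|$, uniformly. The constants in (8), (9) and (12) are uniform too. ∎

For analytic $V$, the source $g=-\partial_pW_{\rm st}$ satisfies the condition in (ii), by Lemma 2. The theorem therefore covers the dynamical susceptibility.

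At regular points one may replace $W_{\rm st}$ in this source by its computed approximation. Indeed, $\partial_p$ is multiplication by $iy$, so by (11) and (13) the source changes by $O(Me^{-cr})$ in $X$. The residual of the minimiser with respect to the exact source increases by at most twice this change.

## Application to cosine and ratchet potentials

We now take $V$ to be a trigonometric polynomial of degree $B\ge1$, the class solved in [2,3].

Let us first count operations. In each cell, the interior matrix is block-banded in $k$, with $O(r)$ blocks of size $O(r)$. Its entries are elementary integrals of polynomials times exponentials. Assembling it, factorising it and eliminating it against the $O(r)$ node unknowns takes $O(r^4)$ operations. The continued fraction (7) takes $O(Mr^3)$. By Theorem 1, an accuracy $e^{-\ell}$ thus requires

$$N=O(\ell^{5/3})\ \text{ momentum functions and }\ O(\ell^{14/3})\ \text{ arithmetic operations}. \tag{14}$$

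The mean velocity is obtained to the same accuracy from the stationary identity $\gamma\iint pW=F-\iint V'W$.

We compare this with the expansion of [2,3]:

$$W=\frac{e^{-\eta p^2/2-\Phi(x)}}{(2\pi)^{1/4}}\sum_nC_n(x)\psi_n(p),\qquad \psi_n=\frac{e^{-p^2/4}H_n(p/\sqrt2)}{\sqrt{(2\pi)^{1/2}2^nn!}} . \tag{15}$$

Here $0\le\eta\le\frac12$, $\Phi$ is bounded, and the $C_n$ are defined by the usual projection integrals. Write $\|W\|_{>P}$ for the $L^2$ norm over $p>P$.

**Theorem 2.** *Let $\lambda>0$, and let $W\in X$ be any nonzero stationary solution.*

*(i) As $P\to\infty$,*

$$\frac{1-o(1)}{\lambda B}\,P\log P\;\le\;-\log\|W\|_{>P}\;\le\;\frac{2+o(1)}{\lambda B}\,P\log P. \tag{16}$$

*(ii) For all large $N$, every sum $G$ of the form (15) with $n\le N$, whatever its coefficients and its value of $\eta$, satisfies*

$$\|W-G\|\ge e^{-C\sqrt N\log N}. \tag{17}$$

*(iii) The exact coefficients satisfy*

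$$\limsup_{n\to\infty}\|C_n\|_{L^2(dx)}^{1/n}=\varrho_\eta:=\sqrt{\frac{1+2\eta}{1-2\eta}},\qquad \varrho_{1/2}=\infty. \tag{18}$$

*The series (15) diverges in $L^2$ for every $\eta>0$.*

*Proof of (i).* Condition (1) now holds for every $\sigma$, so (8) and (9) hold for all $a$ and $\tau$. The argument for (13) then applies in every strip, and $e^{sp}W$ is a Schwartz function for each real $s$.

Take $\psi=sp$ in (10), with $s\ge1$. By (2), the conjugated potential operator has norm at most $Ce^{\lambda Bs}$. With $u=e^{sp}W$ we obtain

$$\frac d{ds}\log\|u\|=\frac{(u,pu)}{\|u\|^2}\le Ce^{\lambda Bs}.$$

Hence $\|W\|_{>P}\le\exp(-sP+Ce^{\lambda Bs})$. The choice $s=(\log P)/(\lambda B)$ gives the first inequality in (16).

For the second inequality, we isolate the largest momentum shift in (2). Now put $u=e^{\tau k}W$ and $T(P)=\|u\|_{>P}$, with $\tau$ so large that

$$4\sum_{q<B}|V_q|e^{\tau q}\le|V_B|e^{\tau B}. \tag{19}$$

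By Lemma 2, $e^{|k|+|p|}u$ and $e^{|y|}u$ are square integrable. Therefore

$$\|(1+|k|+|p|)^nu\|+\|\partial_p^nu\|\le C\,n!\qquad(n\ge0). \tag{20}$$

In particular $u$ is analytic in $p$, so $T(P)>0$ for every $P$. The stationary equation reads

$$-(\mathcal L_0u)_k=\frac i{2\lambda}\sum_{|q|\le B}V_qe^{\tau q}\,[u_{k-q}(p+\lambda q)-u_{k-q}(p-\lambda q)].$$

Fix $0<\delta<\lambda B$, put $d=\lambda B-\delta$, and take norms over $p>P+\delta$. The term containing $u_{k-B}(p-\lambda B)$ has norm exactly $|V_B|e^{\tau B}T(P-d)/(2\lambda)$. By (19) and the monotonicity of $T$, the terms with $q<B$ total at most half of this. The other term with $q=B$ is at most $CT(P)$. Thus

$$T(P-d)\le C\big(T(P)+\|\mathcal L_0u\|_{>P+\delta}\big). \tag{21}$$

We bound the last norm by interpolation. Let $P$ be large, $E=-\log T(P)$ and $n=\lceil E\rceil$, so that $T(P)^{-2/n}\le e^2$. Hölder's inequality and (20) give

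$$\|(1+|k|+|p|)^2u\|_{>P}\le T(P)^{1-2/n}(Cn!)^{2/n}\le Cn^2T(P).$$

For the derivatives we use an Ehrenpreis cut-off [14]. Let $\chi$ be the step function at $P+\delta/2$, convolved $n$ times with the centred uniform density of width $\delta/n$. It vanishes for $p<P$ and equals one for $p>P+\delta$. Moreover $|\chi^{(j)}|\le(2n/\delta)^j$ for $j\le n$.

For $w=\chi u$, Leibniz' rule and (20) give $\|\partial_p^nw\|\le(Cn)^n$. Hence

$$\|\partial_p^2w\|\le\|w\|^{1-2/n}\|\partial_p^nw\|^{2/n}\le Cn^2T(P).$$

Integration by parts also gives

$$\|\partial_pw\|^2\le\|w\|\,\|\partial_p^2w\|,\qquad \|p\,\partial_pw\|^2\le\|p^2w\|\,\|\partial_p^2w\|+\|w\|^2 .$$

These bounds cover every term of $\mathcal L_0$. So (21) becomes $T(P-d)\le CE(P)^2\,T(P)$, that is,

$$E(P)-E(P-d)\le2\log E(P)+C .$$

Sum this in steps of $d$. Since $E$ is increasing, $E(P)\le C+(P/d)(2\log E(P)+C)$. This implies first $\log E\le(1+o(1))\log P$, and then $E\le(2/d+o(1))P\log P$.

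Finally, Hölder's inequality removes the weight:

$$T(P)\le\|W\|_{>P}^{1-\theta}\,\|e^{\tau|k|/\theta}W\|^\theta,\qquad 0<\theta<1 .$$

Since $\theta$ and $\delta$ can be taken arbitrarily small, (16) follows.

*Proof of (ii).* As a function of $p$, $G$ lies in the first $N+1$ levels of an oscillator with ground state $e^{-\alpha p^2}$, where $\alpha=\frac14+\frac\eta2\ge\frac14$. Writing $p$ in ladder operators gives $\|p^NG\|\le(2\sqrt{2N})^N\|G\|$. Hence $\|G\|_{>8\sqrt N}\le e^{-N}\|G\|$, and

$$\|W\|_{>8\sqrt N}\le2\|W-G\|+e^{-N}\|W\|.$$

Now (16) gives (17).

*Proof of (iii).* Put $\beta=(1-2\eta)/4$. The Hermite generating function gives, for complex $t$,

$$\sum_n\frac{C_nt^n}{\sqrt{n!}}=e^{\Phi-t^2/2}Z_\beta(t),\qquad Z_\beta(t)=\int e^{pt-\beta p^2}W\,dp . \tag{22}$$

Norms of $C_n$ and $Z_\beta$ are taken in $x$. For $\beta>0$, the Cauchy–Schwarz inequality gives $\|Z_\beta(t)\|\le Ce^{(\operatorname{Re}t)^2/(4\beta)}$. Since $\varrho_\eta^2=1/(2\beta)-1\ge1$, the series in (22) is bounded by $Ce^{\varrho_\eta^2|t|^2/2}$. Cauchy's estimates then show that the upper limit in (18) is at most $\varrho_\eta$.

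Suppose it were smaller. Then $\sum_n\|C_n\|^2\varrho^{-2n}<\infty$ for some $0<\varrho<\varrho_\eta$. By (22) and the Cauchy–Schwarz inequality,

$$\|Z_\beta(t)\|\le Ce^{K|t|^2},\qquad 4\beta K<1, \tag{23}$$

with $K=(1+\varrho^2)/2$.

We may assume $\beta>0$ in (23). Indeed, $Z_{\beta'}(t)$ is the average of $Z_0(t+i\xi)$ over a centred Gaussian $\xi$ of variance $2\beta'$. If (23) holds with $\beta=0$, it therefore holds with the pair $(\beta',2K)$ whenever $0<8\beta'K<1$.

Consider the windowed function $e^{-\beta(p-P)^2}W$. Its Fourier transform in $p$ is $e^{-\beta P^2}Z_\beta(2\beta P-iy)$, whose norm is at most

$$C\exp\big[-\beta(1-4\beta K)P^2+Ky^2\big].$$

This is $O(e^{-cP^2})$ for $|y|\le\theta P$, if $\theta$ is small. The same transform is the convolution of $f$ with a function of modulus $Ce^{-y^2/(4\beta)}$. By (9), its $L^2$ norm over $|y|>\theta P$ is $O(e^{-cP^{3/2}})$.

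Plancherel's theorem and summation over unit intervals now give $\|W\|_{>P}\le Ce^{-cP^{3/2}}$. This contradicts (16), and (18) is proved.

The Hermite asymptotics on a bounded interval give $\|e^{-\eta p^2/2}\psi_n\|\ge cn^{-1/4}$. For $\eta>0$, the terms of (15) are therefore unbounded in $L^2$. ∎

By (17), accuracy $e^{-\ell}$ in the basis (15) requires $N\ge c(\ell/\log\ell)^2$. The continued fraction of [2,3] inverts dense $N\times N$ matrices. A single such inversion by elimination costs at least $c(\ell/\log\ell)^6$ operations, asymptotically more than the whole computation (14).

## Discussion

A local basis in the coherence variable restores a three-term recurrence while keeping every quantum term. The resulting continued fraction is always defined and needs no auxiliary parameter $\eta$. Its computable residual bounds the error up to a constant independent of the truncation.

The limitation of the Hermite expansion is a quantum effect. Repeated momentum transfers of finite size produce tails of order $e^{-cP\log P}$, however small $\lambda>0$ may be. Theorem 2 does not invalidate the finite-order calculations of [2,3], since these tails can be very small and low moments can be accurate even when the series diverges. It does limit what the Hermite sum can achieve for the full Wigner function. The bound (17) does not cover Hermite bases whose width grows with $N$.

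The mixed diffusion term $D_{xp}\partial_x\partial_p$ of [2] adds $D_{xp}ky$ to the bracket in (3). The substitution $f=e^{D_{xp}y^2/2}\tilde f$ removes it exactly, and replaces $\gamma y^2$ by $\gamma(1+D_{xp})y^2$. For $D_{xp}>-1$ this is a change of temperature. Theorem 1 applied to $\tilde f$ then gives the density matrix on every bounded range of $y$, at the same rate. Theorem 2 is asserted for $D_{xp}=0$.

The results concern one degree of freedom and periodic potentials. The constants depend on the damping, force and potential, and we have not estimated their growth as $\gamma\to0$. We do not know whether the exceptional amplitudes allowed by Lemma 3 occur, although Theorem 1(i) and (ii) hold there too. The comparison of costs is asymptotic and assumes exact arithmetic; no numerical tests are reported.
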